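\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{reminder}[lemma]{Reminder}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathbb D}
\newcommand{\av}{\operatorname{av}}

\title{Heavy primary fields beyond the discrete series\\ \textit{Relative entropy and operator products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study arbitrary unitary extensions of the Virasoro net with $c>1$ and of the Neveu-Schwarz net with $c>3/2$. We prove that the operator product of a primary field of large weight $h$ with its adjoint contains a non-vacuum primary field of weight at most $(1+\varepsilon)h$. The threshold for $h$ depends only on $c$ and $\varepsilon$. No rationality, modular invariance or finite generation is assumed. The main step is an explicit lower bound for a relative entropy of the subfactor given by the extension. It is a rigorous version of Page's inequality, and its coefficient is the Cardy entropy.
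\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
The Jones-Wassermann program reads a unitary conformal field theory through its local von Neumann algebras. Wassermann \cite{Wa} treated $LSU(n)$. Palcoux \cite{P3} treated the discrete series $c<3/2$ of the Neveu-Schwarz algebra, computing the Connes fusion and the indices of the subfactors. The extensions of these nets are classified in \cite{CKL}. The preprint \cite{OA} now addresses all strongly rational unitary vertex operator algebras, and the passage between local nets and unitary vertex operator algebras is available in general \cite{CKLW,HT2,HT3,WY}.

Above the discrete series there is no finite fusion ring to work with, and little is known about a general extension. The first question is how heavy its new fields can be. This is the analogue of the question of supertransitivity for subfactors of index greater than $4$ \cite{J}. Algebra alone gives no bound: \cite{Gap} constructs chiral algebras with fixed $c>1$ and arbitrarily heavy first primary field, whose thermal traces diverge. Restrictions are obtained in \cite{Gr} when the number of primary fields grows slowly.

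For M\"obius symmetry, the product of two fields of weight $h$ contains a non-trivial field of weight at most $2h+1$ \cite{M}. In a chiral algebra this says nothing, because the stress tensor is such a field. If the whole vacuum module is discarded, a count of the parameters in the four-point function suggests the bound $4h/3$. We know of no earlier proof of any bound valid for all $c>1$. Here we obtain $(1+o(1))h$.

\subsection{Overview of the paper}
A primary vector defines a pure state, so an arc and its complement carry the same entropy. Seen from the (super-)Virasoro subnet alone, the same state has an entropy which keeps growing with the arc. Hence the other fields must detect the state on every arc longer than half the circle. On the other hand, a field of weight $H$ hardly detects it on arcs shorter than $\pi\sqrt{H/h}$. Comparing the two statements gives the theorem.

The physical picture is that of Page \cite{Pa}, applied to heavy states in \cite{ABGH} at large $c$ under a hypothesis of vacuum block dominance. The link between four-point functions and entropies of primary states is from \cite{ABS}.

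\subsection{Main results}
Let $V$ be a simple unitary vertex operator superalgebra of central charge $c$. We assume that it is strongly graded-local \cite{CGH}, so that it generates a net $\A$. This is automatic when $V$ has no odd part \cite{WY}. We treat two cases together.
\begin{description}
\item[(Vir)] $U\subset V$ is the Virasoro subalgebra, and $c_0=1$.
\item[(NS)] $U\subset V$ is a unitary Neveu-Schwarz subalgebra with the same conformal vector, and $c_0=3/2$.
\end{description}
We always assume $c>c_0$. A vector is \emph{primary} if it is a lowest weight vector for $U$.

Fix a unit primary vector $\xi$ of weight $h>0$, with field $Y(\xi,z)=\sum\xi_nz^{-n-h}$. Let $\bar\xi$ be the vector of the adjoint field, so $\bar\xi_{-n}=\xi_n^*$. Write
$$Y(\bar\xi,z)\xi=\sum_{n\ge0}x_nz^{n-2h},\qquad x_n=\bar\xi_{h-n}\xi\in V_n .$$
Put $c^+=c+|\log(c-c_0)|$.

\begin{theorem}[Operator product of a heavy field]\label{main}
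For every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$, with the following property. If $h\ge Cc^+$, then some $x_n$ has a non-zero component in an irreducible $U$-module of lowest weight $h'$, with
$$0<h'\le(1+\varepsilon)h .$$
\end{theorem}

We also bound the size of this contribution. Let $P_{\le H}$ be the projection onto the sum of the irreducible $U$-submodules of $V$ with lowest weight in $(0,H]$.

\begin{theorem}[Size of the coupling]\label{size}
Let $\pi<\theta<\theta'<2\pi$ and $\nu>0$. There is $C=C(\theta,\theta',\nu)$ such that, for $h\ge Cc^+$ and $H=(\theta'/\pi)^2h$,
$$\cos^{4h}(\theta/4)\sum_{n\ge0}\|P_{\le H}x_n\|^2\sin^{2n}(\theta/4)\ \ge\ e^{-\nu h}.$$
\end{theorem}

For comparison, the same expression without $P_{\le H}$ equals $1$ for a lattice vertex operator.

Let $\B\subset\A$ be the subnet of $U$, let $E:\A(I)\to\B(I)$ be the vacuum preserving conditional expectation, and let $\omega=\langle\xi,\cdot\,\xi\rangle$. For an arc $I$ of length $\theta$, let $\Gamma(\theta)=S(\omega\|\omega\circ E)$ be Araki's relative entropy on $\A(I)$.

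\begin{theorem}[Page inequality]\label{page}
Suppose $h\ge(c-c_0)/24$. Then $\Gamma$ is finite on $(0,2\pi)$, and for $\pi<\theta<2\pi$,
$$\Gamma(\theta)-\Gamma(2\pi-\theta)\ \ge\ \frac{\theta-\pi}{\pi}\,S_h,\qquad
S_h=2\pi\sqrt{\frac{c-c_0}{6}\Big(h-\frac{c-c_0}{24}\Big)} .$$
\end{theorem}

The number $S_h$ is the Cardy entropy of primary fields of weight $h$. The inequality has no error term and does not require $h$ to be large.

\begin{corollary}\label{cor}\
\begin{enumerate}
\item[(a)] Let $G$ be a compact abelian group of unitary automorphisms of $V$ fixing $U$ pointwise, and let $h$ be the lowest weight in $V\ominus V^G$. If $h\ge Cc^+$, with $C$ as in Theorem \ref{main}, then $V^G$ contains a primary vector with weight in $(0,(1+\varepsilon)h]$. In case (Vir) this applies to the parity, so to the lightest fermion.
\item[(b)] In case (Vir), suppose that the supercommutator of $\xi$ with its adjoint involves only fields of $U$, as it does for the Neveu-Schwarz supercurrent. Then $h\le Cc^+$, with $C$ an absolute constant.
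\end{enumerate}
\end{corollary}

We do not obtain a bound on the weight of the first primary field in terms of $c$ alone. Indeed, Theorem \ref{main} allows $h'$ to be $h$ itself, or slightly larger. We also do not know whether the constant $1$ is optimal.

\subsection{Local von Neumann algebras}
Section 2 collects the facts we quote on nets, annuli and relative entropy. It also introduces the free field realization with a background charge. This realization is used twice: with a pole on the circle for the vacuum, as in \cite{BS,CTW}, and in Fairlie's unitary form for the module generated by $\xi$.

\subsection{Primary fields}
Section 3 splits the four-point function of $\xi$ into a vacuum part, a light part and a heavy part. The energy inequality of Fewster and Hollands \cite{FH} gives a differential inequality for each part, and the threshold $\theta=\pi\sqrt{H/h}$ comes from it. The annuli of Henriques and Tener then turn bounds on the four-point function into bounds on $\omega-\omega\circ E$.

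\subsection{Relative entropy and operator products}
In Section 4 we bound the growth of relative entropy by the energy of any vector which induces the given state. This idea is due to Wall \cite{Wl} and Ceyhan-Faulkner \cite{CF}. We need it for a subnet and for vectors outside its vacuum sector, and we prove it in that form. A coherent vector then saves exactly the energy that produces $S_h$. The final comparison uses the light/heavy argument of Hartman, Keller and Stoica \cite{HKS}.

\section{Local von Neumann algebras}

\subsection{Recall on conformal nets}
Let $\HH$ be the completion of $V$, with vacuum vector $\Omega$ and vacuum state $\varphi$. Inner products are linear on the right. We write $T(\vartheta)=\sum L_ne^{-in\vartheta}$, and $\av$ for the mean over the circle. The closed unit disc is $\DD$, and $I^c$ is the open arc complementary to $I$.

\begin{notation}
The letters $C,\kappa,s$ denote positive constants which depend only on the angles and the small parameters in the statement. They never depend on $V$, $c$, $h$ or $\xi$. The value of $C$ may change from line to line.
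\end{notation}

\begin{reminder}\label{net}(see \cite{CKL,CKLW,CGH,MTW})
The fields of $V$ satisfy polynomial energy bounds, and $\A(I)$ is generated by the fields smeared in $I$.
\begin{enumerate}
\item[(a)] $\A(I)$ is hyperfinite. Every non-zero eigenvector of $L_0$ is cyclic and separating for it.
\item[(b)] $\A(I)'$ is the conjugate of $\A(I^c)$ by the Klein transformation.
\item[(c)] For $I=(0,\theta)$, the modular operator of $(\A(I),\Omega)$ is $e^{-K_\theta}$, where
$$K_\theta=\int_0^{2\pi}\big(\sin\vartheta-(1-\cos\vartheta)\cot(\theta/2)\big)T(\vartheta)\,d\vartheta .$$
\item[(d)] The even parts $\A^0(I)$ form a local conformal net on the even subspace of $\HH$.
\end{enumerate}
\end{reminder}

\begin{definition}
$\B(I)$ is generated by the field $T$, and also $G$ in case (NS), smeared in $I$. Let $e$ be the projection onto $\overline U=\overline{\B(I)\Omega}$. Takesaki's theorem gives a conditional expectation $E:\A(I)\to\B(I)$ with $E(a)\Omega=ea\Omega$. This formula shows that $E$ is compatible with inclusions of arcs. We put $P_{>H}=1-e-P_{\le H}$.
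\end{definition}

Since $V_0=\mathbb C\Omega$, the vacuum module of $U$ occurs once in $V$. So $L_0\ge H$ on the range of $P_{>H}$.

\begin{reminder}\label{qei}(\cite{FH}; see also \cite[(2.7)]{WY})
Let $v>0$ be smooth on the circle and let $m=\av(1/v)^{-1}$. The unitary operator of a diffeomorphism conjugates $\av(vT)$ to
$$mL_0+\frac c{24}\big(\av(v)-m-\av(v'^2/v)\big).$$
As $m\le\av(v)$, on a Virasoro submodule where $L_0\ge H$ we get
$$\av(vT)\ge mH-\frac c{24}\av(v'^2/v).$$
\end{reminder}

\begin{reminder}\label{ann}(\cite{HT1,HT2}; summarized in \cite[Section 2]{HT3})
\begin{enumerate}
\item[(a)] The semigroup of annuli with parametrized boundaries acts projectively on the even subspace by bounded operators, and reflection corresponds to the adjoint. Round annuli act by $t^{L_0}$ and diffeomorphisms by unitaries. The logarithm of the cocycle is proportional to $c$.
\item[(b)] A univalent map $\sigma:\DD\to\DD$, smooth up to the boundary, has a canonical operator $\pi(\sigma)$ representing the annulus $\DD\setminus\sigma(\DD^\circ)$. If $\sigma(0)=0$, it acts on finite energy vectors as the usual change of coordinate $\mathcal U(\sigma)$.
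\item[(c)] Suppose that $\sigma(\partial\DD)$ contains an open arc of the unit circle which contains $\bar I$. Then for $a\in\A^0(I)$ we have $a\Omega=\pi(\sigma)a'\Omega$, where $a'$ is the pull-back of $a$ by $\sigma$. In particular $\|a'\|=\|a\|$.
\end{enumerate}
\end{reminder}

\subsection{Recall on relative entropy}
\begin{reminder}\label{ent}(see \cite{OP})
Let $\Omega$ be cyclic and separating for $\M$, with state $\varphi$ and modular operator $\Delta$. Let $\mu$ be a faithful normal state.
\begin{enumerate}
\item[(a)] The relative modular operator $\Delta_\mu$ is the operator of the closure of the quadratic form $a\Omega\mapsto\mu(aa^*)$. We have $\Delta_\mu^{it}=u_t\Delta^{it}$, where $u_t=[D\mu:D\varphi]_t\in\M$.
\item[(b)] If $S(\mu\|\varphi)<\infty$, then $\mu(u_t)=1+itS(\mu\|\varphi)+o(t)$.
\item[(c)] If $\mu$ is given by a cyclic and separating vector $\eta$, then $\langle\eta,\log\Delta_\mu\,\eta\rangle$ is the relative entropy, on $\M'$, of the state of $\eta$ with respect to that of $\Omega$.
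\item[(d)] Let $E:\M\to\mathcal N$ be a conditional expectation preserving $\varphi$. Then $[D(\mu\circ E):D\varphi]_t\in\mathcal N$, and
$$S(\mu\|\varphi)=S(\mu\|\mu\circ E)+S(\mu\circ E\|\varphi),\qquad S(\mu\circ E\|\varphi)=S(\mu|_{\mathcal N}\|\varphi|_{\mathcal N}).$$
\end{enumerate}
\end{reminder}

\begin{reminder}\label{frenkel}(Frenkel's formula \cite{Fr}, in the form of \cite{HiT})
Let $d_\gamma(\mu,\varphi)=\sup_p(\mu(p)-\gamma\varphi(p))$, where $p$ runs over the projections. Then
$$S(\mu\|\varphi)=\int_1^\infty\Big(\frac{d_\gamma(\mu,\varphi)}\gamma+\frac{d_\gamma(\varphi,\mu)}{\gamma^2}\Big)d\gamma .$$
This is proved for finite dimensional algebras. It holds for normal states of a hyperfinite algebra, because $S$ and $d_\gamma$ are the increasing limits of their values along a generating chain of finite dimensional subalgebras.
\end{reminder}

\subsection{Free fields}\label{free}
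Let $\F$ be the neutral Fock space of a current $J(z)=\sum J_nz^{-n-1}$, with $[J_m,J_n]=m\delta_{m+n,0}$. In case (NS) we tensor it with the Fock space of a real fermion $\psi$, whose stress tensor is $T_\psi$. In case (Vir), $T_\psi$ and the fields $G$ below are omitted. Assume $h\ge(c-c_0)/24$, and define $\alpha>0$ and $\beta\ge0$ by
$$c=c_0+12\alpha^2,\qquad h=\tfrac12(\alpha^2+\beta^2).$$
Then $S_h=2\pi\alpha\beta$.

\begin{definition}
For a rational function $p(z)$, let
$$T[p]=\tfrac12:\!(J+p)^2\!:+\,i\alpha\,\partial(J+p)+T_\psi,\qquad G[p]=(J+p)\psi+2i\alpha\,\partial\psi .$$
\end{definition}

These are the Feigin-Fuchs fields. They satisfy the relations of $U$, with central charge $c$. We use three standard properties.
\begin{enumerate}
\item[(F1)] For $p=0$, their vacuum correlation functions are those of $U$.
\item[(F2)] For $p=(\beta+i\alpha)/z$, they define a unitary representation on $\F$, in which the Fock vacuum is a lowest weight vector of weight $h$. In the angular coordinate, with $J(\vartheta)=\sum J_ne^{-in\vartheta}$,
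$$T(\vartheta)=T_0(\vartheta)+\alpha J'(\vartheta)+\beta J(\vartheta)+h,\qquad G(\vartheta)=G_0(\vartheta)+2\alpha\psi'(\vartheta)+\beta\psi(\vartheta),$$
where $T_0,G_0$ are the free stress tensor and supercurrent. The Verma module is irreducible for $c>c_0$ and $h>0$ \cite{KR,P2}, and it has the same character as $\F$. So this representation is isomorphic to the $U$-module generated by $\xi$.
\item[(F3)] Let $w(z)$ be a M\"obius map. The fields $w'^2T[p](w)$ and $w'^{3/2}G[p](w)$ have the same vacuum correlation functions as $T[\tilde p](z)$ and $G[\tilde p](z)$, where $\tilde p=w'\,p(w)-i\alpha w''/w'$. This follows from the M\"obius covariance of $J$ and $\psi$.
\end{enumerate}

\section{Primary fields}

\subsection{The four-point function}
By the energy bounds, $\|x_n\|$ grows polynomially. So $x(t)=\sum t^nx_n$ is a smooth vector for $|t|<1$.

\begin{definition}
For a projection $P$ commuting with the Virasoro algebra, and $0<\theta<2\pi$, let
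$$f_P(\theta)=\cos^{4h}(\theta/4)\,\|Px(\sin(\theta/4))\|^2 .$$
We write $f$ when $P=1$.
\end{definition}

\begin{lemma}[Crossing]\label{cross}
$f(\theta)=f(2\pi-\theta)$.
\end{lemma}
\begin{proof}
Take real points $w_1,\dots,w_4$ in cyclic order, or in the reverse order, and put $w_{ij}=w_i-w_j$. By M\"obius covariance,
$$|\langle\Omega,Y(\bar\xi,w_4)Y(\xi,w_3)Y(\bar\xi,w_2)Y(\xi,w_1)\Omega\rangle|
=\Big|\frac{w_{13}w_{24}}{w_{12}w_{23}w_{34}w_{14}}\Big|^{2h}F(z),$$
with $z=|w_{12}w_{34}/(w_{13}w_{24})|$. At $(0,z,1,\infty)$ we find $F(z)=(1-z)^{2h}\sum\|x_n\|^2z^n$, so $f(\theta)=F(\sin^2(\theta/4))$. Exchanging $w_2$ and $w_4$ preserves the left side, by locality. It preserves the prefactor, and it changes $z$ into $1-z$.
\end{proof}

\subsection{A differential inequality}
In this subsection we use the variable $r=\tan(\theta/8)\in(0,1)$.

\begin{lemma}\label{diff}
For $\delta>0$ there are continuous positive functions $a_\delta(r)$ and $b_\delta(r)$, independent of $V$ and $\xi$, such that if $L_0\ge H\ge0$ on the range of $P$, then
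$$\frac{df_P}{dr}\ \ge\ \frac2{a_\delta(r)}\Big(\frac H{\theta/\pi+\delta}-\frac\theta\pi h-b_\delta(r)c\Big)f_P .$$
Moreover $a_\delta\to\infty$ as $\delta\to0$, uniformly on compact subsets of $(0,1)$.
\end{lemma}
\begin{proof}
Let $X(r)=Y(\bar\xi,r)Y(\xi,-r)\Omega$, defined by rational continuation. The disc automorphism $z\mapsto(z+r)/(1+rz)$ sends $-r$ to $0$ and $r$ to $2r/(1+r^2)=\sin(\theta/4)$. Its unitary operator sends $X(r)$ to $(2r)^{-2h}x(\sin(\theta/4))$. Hence
$$f_P=\rho^{4h}n,\qquad n(r)=\|PX(r)\|^2,\qquad\rho(r)=\frac{2r(1-r^2)}{1+r^2}.$$

Fix $r$. Let $v(\vartheta)>0$ be real analytic, even and $\pi$-periodic. Then $v=\operatorname{Re}g$ on the circle, where $g(z)=\sum_{j\ge0}g_jz^j$ is even, has real coefficients, and is holomorphic near $\DD$. Put $u(z)=zg(z)$. Since $u$ is odd and both fields are primary,
$$\sum_jg_jL_j\,X(r)=u(r)X'(r)+2hu'(r)X(r).$$
The Hermitian part of $\sum g_jL_j$ is $\av(vT)$. Pair with $PX(r)$, take real parts, and use Reminder \ref{qei}. We obtain
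\begin{equation}\label{e1}
\frac{u(r)}2\frac{df_P}{dr}\ge\Big(\frac H{\av(1/v)}-\frac c{24}\av(v'^2/v)-2h\Big(u'(r)-u(r)\frac{\rho'(r)}{\rho(r)}\Big)\Big)f_P .
\end{equation}

Let $N=1-2r^2\cos2\vartheta+r^4=(1-r^2)^2+4r^2\sin^2\vartheta$. Poisson's formula gives $g(r)=\av(v(1-r^4)/N)$. Also $r\rho'/\rho=1-4r^2/(1-r^4)$. Differentiating with $v$ fixed, we find
$$2\Big(u'-u\frac{\rho'}\rho\Big)=2rg'(r)+\frac{8r^2g(r)}{1-r^4}=\av(vk^2),\qquad k(\vartheta)=\frac{4r(1-r^2)|\cos\vartheta|}N .$$
The substitution $y=\sin\vartheta$ gives
$$\av(k)=\frac4\pi\arctan\frac{2r}{1-r^2}=\frac\theta\pi .$$

Now choose $v=(k^2+\delta^2)^{-1/2}$. Then $\av(vk^2)\le\theta/\pi$ and $\av(1/v)\le\theta/\pi+\delta$. So (\ref{e1}) gives the inequality, with $a_\delta(r)=u(r)$ and $b_\delta(r)=\av(v'^2/v)/24$.

For $r$ in a compact set, $k\le C|\cos\vartheta|$ and $r(1-r^4)/N\ge1/C$. Therefore $a_\delta\ge C^{-1}\av\big((C|\cos\vartheta|+\delta)^{-1}\big)$, which tends to infinity.
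\end{proof}

\begin{corollary}\label{mono}
Let $0<\theta_1<\theta_2<2\pi$.
\begin{enumerate}
\item[(a)] For $\nu>0$ there is $C$ such that $f_P(\theta)\le e^{\nu h+Cc}f_P(\theta')$ whenever $\theta_1\le\theta\le\theta'\le\theta_2$.
\item[(b)] For $\theta_3>\theta_2$ there are $\kappa$ and $C$ such that, if $L_0\ge(\theta_3/\pi)^2h$ on the range of $P$, then $f_P(\theta_1)\le e^{-\kappa h+Cc}f_P(\theta_2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Integrate Lemma \ref{diff}. For (a), take $H=0$, and $\delta$ so small that $4/a_\delta\le\nu$ on the interval. For (b), take $H=(\theta_3/\pi)^2h$ and $\delta=(\theta_3-\theta_2)/\pi$. The bracket is then at least $\delta h-b_\delta c$.
\end{proof}

\subsection{The vacuum part}
\begin{proposition}\label{vac}
For $0<\theta<2\pi$ and $\nu>0$ there is $C$ such that $f_e(\theta)\le e^{\nu h+Cc}$ whenever $h\ge(c-c_0)/24$.
\end{proposition}
\begin{proof}
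Let $p_0=2i\alpha/(z-1)$. By (F1), and (F3) with $w=1/(z-1)$, the fields $T[p_0]$ and $G[p_0]$ have the vacuum correlation functions of $U$. Explicitly,
\begin{align*}
z^2T[p_0]&=z^2T_0+i\alpha\Big(z\partial+\frac{z+1}{z-1}\Big)(zJ),\\
z^{3/2}G[p_0]&=z^{3/2}G_0+i\alpha\Big(2z\partial+\frac{z+1}{z-1}\Big)(z^{1/2}\psi).
\end{align*}
The adjoint, combined with $z\mapsto1/\bar z$, changes the signs of $i$, of $z\partial$ and of $(z+1)/(z-1)$. So these fields have the same adjoint relations as those of $U$.

Inner products of vectors created from the vacuum by fields in $|z|<1$ are correlation functions. Hence replacing $T,G$ by $T[p_0],G[p_0]$ preserves these inner products. Expanding at $0$, we get an isometry $j:U\to\F$. Since $p_0$ is holomorphic at $0$, we have $j(U_n)\subset\F_{\le n}$ for the usual grading of $\F$.

Let $0<t<1$. For $y\in U$ we have $\langle x(t),y\rangle=\langle\xi,Y(\xi,1/t)y\rangle$. By translation, (F2) and (F3), the correlation functions of $T,G$ in this functional are the vacuum correlation functions of $T[p],G[p]$, with $p=(\beta+i\alpha)/(z-1/t)$. For $|z|<1$,
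$$p-p_0=\sum_{k\ge1}q_kz^{k-1},\qquad q_k=-\beta t^k+i\alpha(2-t^k).$$
Let $Z=\sum_{k\ge1}q_kJ_k/k$. Conjugation by $e^Z$ adds $p-p_0$ to $J$, and $Z$ kills the Fock vacuum $\Omega_\F$. So
$$\langle x(t),y\rangle=\lambda(j(y)),\qquad\lambda=\langle\Omega_\F,e^Z\,\cdot\,\rangle .$$

We have $|q_k|^2\le2ht^{2k}+4\alpha^2$. For $0<\ell<1$, the formula for the norm of a coherent vector gives
$$\sum_m\ell^{2m}\|\lambda|_{\F_m}\|^2=\exp\sum_k\frac{|q_k|^2\ell^{2k}}k\le B,\qquad B=(1-t^2)^{-2h}(1-\ell^2)^{-4\alpha^2}.$$
As $j$ is isometric and $j(U_n)\subset\F_{\le n}$, it follows that $(t\ell)^{2n}\|ex_n\|^2\le B$ for every $n$. Thus $\|ex(t\ell^2)\|^2\le B/(1-\ell^2)$.

Choose $t$ and $\ell$ with $t\ell^2=\sin(\theta/4)$, and $\ell$ so close to $1$ that $\cos^2(\theta/4)\le e^{\nu/2}(1-t^2)$. Since $4\alpha^2+1\le2c$, the result follows.
\end{proof}

\subsection{Application to local states}
Let $I$ be an arc of length $\theta$. After a rotation we may assume that it is centered at $1$.

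\begin{lemma}\label{hol}
For $a\in\A^0(I)$, there is a holomorphic function $\Phi_a$ on the Riemann sphere minus $\bar I$, such that $\Phi_a(0)=\omega(a)$ and $\Phi_a(w)=\langle x(1/\bar w),a\Omega\rangle$ for $|w|>1$.
\end{lemma}
\begin{proof}
Put $\Phi_a(w)=\langle\xi,aY(\xi,w)\Omega\rangle$ for $|w|<1$. For $|w|>1$ put
$$\Phi_a(w)=\langle\xi,Y(\xi,w)a\Omega\rangle=\sum_nw^{-n}\langle x_n,a\Omega\rangle .$$
Both series have polynomially bounded coefficients, so they have distributional boundary values. These agree on $I^c$, because $a$ commutes with the field of $\xi$ smeared in $I^c$. So the two functions continue each other across $I^c$.
\end{proof}

Let $\D\subset\DD$ be a closed smooth Jordan domain with $0\notin\D$, whose boundary contains a neighbourhood of $\bar I$ in the circle. Let $\tau$ be the conformal map from $|\zeta|>1$ onto the complement of $\D$, with $\tau(\zeta)=b\zeta+O(1)$ at infinity and $b>0$.

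\begin{lemma}\label{weld}
There is a constant $C_\D$, depending only on $\D$, with the following property. For $a\in\A^0(I)$ there is a vector $y_a$, linear in $a$, with $\|y_a\|\le e^{C_\D c}\|a\|$ and $y_{E(a)}=ey_a$, such that
$$\big(\tau'(\zeta)/b\big)^h\,\Phi_a(\tau(\zeta))=\langle x(1/\bar\zeta),y_a\rangle\qquad(|\zeta|>1).$$
\end{lemma}
\begin{proof}
Let $\sigma:\DD\to\D$ be a Riemann map, and let $\hat\tau(z)=1/\overline{\tau(1/\bar z)}$. Fix $t>0$ so small that $\hat\tau_t(z)=\hat\tau(tz)$ maps $\DD$ into $\DD$.

The operator $\pi(\hat\tau_t)^*\pi(\sigma)$ represents the annulus between $\partial\D$ and $\tau(\{|\zeta|=1/t\})$. The map $\tau$ identifies this annulus with a round one, whose inner boundary is reparametrized by the diffeomorphism $\tau^{-1}\sigma$. By Reminder \ref{ann}(a),
$$\pi(\hat\tau_t)^*\pi(\sigma)=t^{L_0}W,$$
where $W$ is a scalar multiple of a unitary and $\|W\|\le e^{C_\D c}$.

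Put $y_a=Wa'\Omega$, with $a'$ as in Reminder \ref{ann}(c). Since $\pi(\hat\tau_t)=\mathcal U(\hat\tau)t^{L_0}$ on finite energy vectors, we get
\begin{equation}\label{e2}
\langle\mathcal U(\hat\tau)y,a\Omega\rangle=\langle y,y_a\rangle\qquad\text{for every even }y\in V.
\end{equation}
As $\mathcal U(\hat\tau)$ commutes with $e$, this gives $y_{E(a)}=ey_a$.

Since $\xi$ and $\bar\xi$ are primary, we have the identity of formal series
$$\mathcal U(\hat\tau)x(z)=\Big(\frac{z^2\hat\tau'(z)\hat\tau'(0)}{\hat\tau(z)^2}\Big)^hx(\hat\tau(z)).$$
For $z=1/\bar\zeta$, the bracket is the complex conjugate of $\tau'(\zeta)/b$. By (\ref{e2}), the two sides of the claimed formula have the same Taylor series at infinity. Both are holomorphic for $|\zeta|>1$, so they are equal.
\end{proof}

\begin{proposition}\label{local}
Let $0<\theta<\theta'<2\pi$ and $\nu>0$. There are $C$ and $s\in(0,1)$ such that, for $a\in\A(I)$:
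\begin{enumerate}
\item[(a)] $|\omega(a)-\omega(E(a))|\le e^{\nu h+Cc}f_{1-e}(\theta')^{1/2}\|a\|$;
\item[(b)] $|\omega(a)|\le\Lambda\|a\|^{1-s}\|a\Omega\|^s$, where $\Lambda=e^{C(h+c)}f(\theta')^{1/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both $\omega$ and $\omega\circ E$ vanish on odd elements, so we may assume that $a$ is even. Let $\zeta_0=\tau^{-1}(0)$.

The exterior map of the arc $\bar I$ itself is $\zeta(b\zeta+1)/(\zeta+b)$, with $b=\sin(\theta/4)$. For this map, $1/|\zeta_0|=\sin(\theta/4)$ and $b/\tau'(\zeta_0)=\cos^2(\theta/4)$. By Carath\'eodory's kernel theorem, we can fix $\D$ so close to $\bar I$ that
$$1/|\zeta_0|=\sin(\theta_\D/4),\qquad\theta/2<\theta_\D<\theta',\qquad|b/\tau'(\zeta_0)|\le e^{\nu/2}\cos^2(\theta_\D/4).$$

(a) Lemma \ref{weld} at $\zeta_0$, applied to $a-E(a)$, gives
$$|\omega(a-E(a))|\le e^{\nu h/2+Cc}f_{1-e}(\theta_\D)^{1/2}\|a\| .$$
Then apply Corollary \ref{mono}(a).

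(b) Let $\Psi(z)=\langle x(\bar z),y_a\rangle$ and $t'=\sin(\theta'/4)$. On $|z|=t'$ we have $|\Psi|\le e^{Cc}\|x(t')\|\,\|a\|$. Fix $t_0<1/|\zeta_0|$ so small that $|\tau(1/z)|\ge1/t'$ on $|z|=t_0$. On this circle, Lemmas \ref{hol} and \ref{weld} give $|\Psi|\le e^{Ch}\|x(t')\|\,\|a\Omega\|$. Now $\|x(t')\|\le e^{Ch}f(\theta')^{1/2}$ and $|\omega(a)|\le e^{Ch}|\Psi(1/\zeta_0)|$. We conclude by Hadamard's three circles theorem.
\end{proof}

\section{Relative entropy and operator products}

\subsection{Finiteness and continuity}
\begin{notation}
For an arc $I$ of length $\theta$, let $S_\A(\theta)$ and $S_\B(\theta)$ be the values of $S(\omega\|\varphi)$ on $\A(I)$ and on $\B(I)$. They depend only on $\theta$, since both states are rotation invariant.
\end{notation}

\begin{lemma}\label{cont}
$S_\A(\theta)$ is finite, and $\Gamma=S_\A-S_\B$. Let $\Lambda$ and $s$ be as in Proposition \ref{local}, and let $\delta$ be the norm of $\omega-\omega\circ E$ on $\A(I)$. Then for every $R\ge1$,
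$$\Gamma(\theta)\le2\delta\log R+\frac2s\Lambda R^{-s/2}+\frac1R .$$
\end{lemma}
\begin{proof}
If a projection $p$ satisfies $\omega(p)>\gamma\varphi(p)$, then $\|p\Omega\|^2<1/\gamma$. So Proposition \ref{local}(b) gives $d_\gamma(\omega,\varphi)\le\Lambda\gamma^{-s/2}$. Also $d_\gamma(\varphi,\omega)\le1$. Hence, in Frenkel's formula for $S(\omega\|\varphi)$, the range $\gamma\ge R$ contributes at most $(2/s)\Lambda R^{-s/2}+1/R$. In particular $S_\A(\theta)$ is finite, and Reminder \ref{ent}(d) gives
$$\Gamma=S(\omega\|\varphi)-S(\omega\circ E\|\varphi)=S_\A-S_\B .$$
For $\gamma\le R$, the integrands for $\omega$ and for $\omega\circ E$ differ by at most $2\delta/\gamma$. For $\gamma\ge R$, the integrand for $\omega\circ E$ is non-negative. The bound follows.
\end{proof}

\subsection{Entropy and energy}
For $N>0$ and $y\ge0$, let $\log_N(y)=\log\frac{y+e^{-N}}{1+e^{-N}y}$. This function is bounded and operator monotone.

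\begin{lemma}\label{mean}
With the notation of Reminder \ref{ent}, let $\Delta=e^{-K}$ and suppose that $S(\mu\|\varphi)<\infty$. Let $\eta$ be a unit vector in the domain of $K$, with $\langle\eta,u_t\eta\rangle=\mu(u_t)$ for all $t$. Then
$$\lim_{N\to\infty}\langle\eta,\log_N(\Delta_\mu)\eta\rangle=S(\mu\|\varphi)-\langle\eta,K\eta\rangle .$$
\end{lemma}
\begin{proof}
Call the right side $m$. Since $u_t^*\eta\to\eta$ as $t\to0$,
$$\langle\eta,\Delta_\mu^{it}\eta\rangle=\mu(u_t)+\langle u_t^*\eta,(\Delta^{it}-1)\eta\rangle=1+itm+o(t).$$
Let $X$ be a random variable with the distribution of $\log\Delta_\mu$ in $\eta$. Its characteristic function has derivative $im$ at $0$. By Pitman's theorem \cite{Pi}, this implies $N\,\mathbb P(|X|>N)\to0$ and $\mathbb E(X1_{|X|\le N})\to m$. So the mean of $X_N=\max(-N,\min(X,N))$ tends to $m$. Finally, $\log_N(e^X)-X_N$ is bounded by $\log2$ and tends to $0$ pointwise.
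\end{proof}

\begin{proposition}\label{ant}\
\begin{enumerate}
\item[(a)] $S_\A(\theta)-S_\A(2\pi-\theta)=-2\pi h\cot(\theta/2)$.
\item[(b)] Let $0<\theta_1<\theta_2<2\pi$. Let $\eta\in\HH$ be a smooth unit vector whose state agrees with $\omega$ on $\B((0,\theta_2))$. Then
$$S_\B(\theta_2)-S_\B(\theta_1)\le\Big(\cot\frac{\theta_1}2-\cot\frac{\theta_2}2\Big)\int_0^{2\pi}(1-\cos\vartheta)\langle\eta,T(\vartheta)\eta\rangle\,d\vartheta .$$
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Apply Lemma \ref{mean} to $\M=\A((0,\theta))$, $\mu=\omega$ and $\eta=\xi$. By Reminder \ref{ent}(c), the limit is the relative entropy on $\M'$. This equals $S_\A(2\pi-\theta)$ by Reminder \ref{net}(b), because $\xi$ and $\Omega$ are eigenvectors of the Klein transformation. Finally $\langle\xi,K_\theta\xi\rangle=-2\pi h\cot(\theta/2)$.

(b) Let $\M_i=\A((0,\theta_i))$, and let $\Delta_i$ be the relative modular operator of $\mu=\omega\circ E$ on $\M_i$. The quadratic form of $\Delta_2$ extends that of $\Delta_1$. So $\Delta_2\le\Delta_1$ in the sense of forms, and $\log_N(\Delta_2)\le\log_N(\Delta_1)$.

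By Reminder \ref{ent}(d), the cocycle of $\mu$ on $\M_i$ lies in $\B((0,\theta_i))$, where the state of $\eta$ agrees with $\mu$. So Lemma \ref{mean} applies to both algebras, and gives
$$S_\B(\theta_2)-\langle\eta,K_{\theta_2}\eta\rangle\le S_\B(\theta_1)-\langle\eta,K_{\theta_1}\eta\rangle .$$
We conclude by Reminder \ref{net}(c).
\end{proof}

\begin{remark}
In (b), the state of $\eta$ need not agree with $\omega$ on the larger algebra $\A((0,\theta_2))$. This freedom is what we use next.
\end{remark}

\subsection{The Page inequality}
Assume $h\ge(c-c_0)/24$, and put
$$\mathcal E(\theta)=\int_0^\theta\Big(\beta\sin\frac\vartheta2-\alpha\cos\frac\vartheta2\Big)^2d\vartheta
=h\theta+\frac{\alpha^2-\beta^2}2\sin\theta-2\alpha\beta\sin^2\frac\theta2 .$$

\begin{lemma}\label{coh}
For $0<\theta_1<\theta_2<2\pi$,
$$S_\B(\theta_2)-S_\B(\theta_1)\le\int_{\theta_1}^{\theta_2}\frac{\mathcal E(\vartheta)}{2\sin^2(\vartheta/2)}\,d\vartheta .$$
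\end{lemma}
\begin{proof}
By (F2), we identify the closed $U$-module generated by $\xi$ with the completion of $\F$, so that $\xi$ is the Fock vacuum. This subspace of $\HH$ reduces the algebras $\B(I)$.

Let $y$ be a real smooth function with compact support in $(\theta_2,2\pi)$. The Weyl unitary $W=\exp(-i\av(yJ))$ of this subspace preserves the smooth vectors, and on them $W^*J(\vartheta)W=J(\vartheta)+y'(\vartheta)$. So $W$ commutes there with $T$ and $G$ smeared with real functions supported in $(0,\theta_2)$. These operators are essentially self-adjoint on the smooth vectors, by the linear energy bounds (see \cite[Section 2.3]{P3} and \cite{CKL}). Hence $W$ commutes with the action of $\B((0,\theta_2))$, and $\eta=W\xi$ is allowed in Proposition \ref{ant}(b).

With $q=\beta+y'$, (F2) gives $\langle\eta,T(\vartheta)\eta\rangle=\frac12q^2+\alpha q'+\frac12\alpha^2$. An integration by parts yields
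$$\int_0^{2\pi}(1-\cos\vartheta)\langle\eta,T(\vartheta)\eta\rangle\,d\vartheta=\int_0^{2\pi}\Big(q\sin\frac\vartheta2-\alpha\cos\frac\vartheta2\Big)^2d\vartheta .$$
The integral over $(0,\theta_2)$ is $\mathcal E(\theta_2)$.

The integral over $(\theta_2,2\pi)$ can be made arbitrarily small, because the functions $y'\sin(\vartheta/2)$ are dense in the real space $L^2(\theta_2,2\pi)$. Indeed, a function orthogonal to all of them is a multiple of $1/\sin(\vartheta/2)$, which is not square integrable near $2\pi$. Therefore
$$S_\B(\theta_2)-S_\B(\theta_1)\le\big(\cot(\theta_1/2)-\cot(\theta_2/2)\big)\,\mathcal E(\theta_2).$$
Apply this to each interval of a subdivision of $[\theta_1,\theta_2]$, and let the mesh tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{page}]
Finiteness is in Lemma \ref{cont}. Apply Lemma \ref{coh} to $[2\pi-\theta,\theta]$. This interval and the function $\sin^2(\vartheta/2)$ are symmetric about $\pi$. So the term in $\sin\vartheta$ integrates to $0$, and $h\vartheta$ may be replaced by $h\pi$. We get
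$$S_\B(\theta)-S_\B(2\pi-\theta)\le-2\pi h\cot(\theta/2)-2\alpha\beta(\theta-\pi).$$
Subtract this from Proposition \ref{ant}(a), and recall that $S_h=2\pi\alpha\beta$.
\end{proof}

\subsection{The operator product of a heavy field}
\begin{proof}[Proof of Theorem \ref{size}]
Write $f_\le$ and $f_>$ for the functions attached to $P_{\le H}$ and $P_{>H}$, so that $f=f_e+f_\le+f_>$. Suppose that $f_\le(\theta)<e^{-\nu h}$. We derive a contradiction when $h/c^+$ is large enough.

Fix $\pi<\theta_0<\theta_1<\theta$. By Corollary \ref{mono}(b) there is $\kappa>0$, which we may take smaller than $\nu$, such that
\begin{equation}\label{e3}
f_>(\theta_1)\le e^{-\kappa h+Cc}f(\theta).
\end{equation}
Put $\nu'=\kappa/10$.

(1) We first bound $f(\theta)$. By Corollary \ref{mono}(a) and (\ref{e3}),
$$f_>(2\pi-\theta)\le e^{(\nu'-\kappa)h+Cc}f(\theta)\le\tfrac12f(\theta).$$
Since $f(\theta)=f(2\pi-\theta)$ by Lemma \ref{cross}, it follows that
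$$f(\theta)\le2f_e(2\pi-\theta)+2f_\le(2\pi-\theta)\le e^{\nu'h+Cc}.$$
Here we used Proposition \ref{vac} for the first term. For the second we used Corollary \ref{mono}(a) and the assumption on $f_\le(\theta)$.

(2) By (1), (\ref{e3}) and Corollary \ref{mono}(a),
$$f_{1-e}(\theta_1)=f_\le(\theta_1)+f_>(\theta_1)\le e^{(\nu'-\kappa)h+Cc},\qquad f(\theta_1)\le e^{2\nu'h+Cc}.$$

(3) Apply Proposition \ref{local} to an arc of length $\theta_0$, with $\theta_1$ and $\nu'$ in place of $\theta'$ and $\nu$. In the notation of Lemma \ref{cont},
$$\delta\le e^{(3\nu'/2-\kappa/2)h+Cc}\le e^{-\kappa h/4},\qquad\Lambda\le e^{Ch}.$$
Take $R=e^{C'h}$ in that lemma, with $C'$ a large enough constant. We get $\Gamma(\theta_0)\le Che^{-\kappa h/4}\le e^{-\kappa h/8}$.

(4) We may assume $h\ge c$, so that $\beta\ge1$. Since $\Gamma\ge0$, Theorem \ref{page} gives
$$\Gamma(\theta_0)\ge2(\theta_0-\pi)\sqrt{(c-c_0)/12}.$$
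This contradicts (3) when $h/c^+$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\varepsilon<1$. Apply Theorem \ref{size} with $\theta'=\pi\sqrt{1+\varepsilon}$, $\theta=(\pi+\theta')/2$ and $\nu=1$. It shows that $P_{\le(1+\varepsilon)h}x_n\ne0$ for some $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The space $V\ominus V^G$ is a $U$-module, so its vectors of weight $h$ are primary. Choose $\xi$ among them, transforming by a character of $G$. Then $\bar\xi$ transforms by the conjugate character, so $x_n\in V^G$. Since $V^G$ is a $U$-submodule, it is invariant under $P_{\le(1+\varepsilon)h}$. By Theorem \ref{main}, this projection is non-zero on $V^G$.

(b) The hypothesis says that $x_n\in U$ for $n<2h$. Suppose that Theorem \ref{main} applies with $\varepsilon=1/2$. Let $P=P_{\le3h/2}$, and let $n$ be minimal with $Px_n\ne0$. For $m>0$, the vector $L_mx_n$ is a multiple of $x_{n-m}$. So $Px_n$ is primary, and $n\le3h/2$. Then $x_n\in U$ and $Px_n=0$, a contradiction.
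\end{proof}

\end{document}
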